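\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\bE{\mathbf{E}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\SL{\mathrm{SL}}

\begin{document}

\centerline{\Large\bf A universal random ergodic theorem}
\centerline{\Large\bf for Kazhdan groups}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}
For a random walk on a group with property (T), we show that one null set of
paths serves in Kakutani's random ergodic theorem for all measure preserving
actions and all square integrable functions. When the group is infinite and
linear, for instance $\SL_3(\ZZ)$, square integrability cannot be weakened.
For symmetric walks on groups which virtually map onto $\ZZ$, the statement
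already fails for indicator functions.
\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The random ergodic theorem goes back to Ulam and von Neumann \cite{UvN} and to
Kakutani \cite{Ka}. Let $G$ be a countable group, let $\mu$ be a probability
measure whose support generates $G$, and let $(s_n)_{n\ge1}$ be independent
random variables with law $\mu$, defined on a space $(\Omega,\PP)$. The random
walk is given by $g_0:=\mathrm{id}$ and $g_n:=s_n\cdots s_1$. By an
\emph{action} we always mean a measure preserving action of $G$ on a standard
probability space $(X,m)$. For a real function $f$ on $X$, set
\[
A_Nf(x):=\frac1N\sum_{n=1}^N f(g_nx).
\]
Kakutani's theorem says that, once the action and $f\in L^1(m)$ are given,
$A_Nf$ converges $m$-a.e.\ for $\PP$-a.e.\ $\omega$. The null set of paths
depends on the action and on $f$. A path is called \emph{universally
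$L^p$-good} if $A_Nf$ converges $m$-a.e.\ for every action and every
$f\in L^p(m)$. The problem is to decide whether almost every path has this
property. Its difficulty is that the action and the function may now be chosen
with full knowledge of the path.

This problem was studied for abelian groups by Lacey, Petersen, Rudolph and
Wierdl \cite{LPRW}. They proved that a walk on $\ZZ$, say with bounded steps,
is almost surely universally $L^p$-good for $p>1$ if and only if its mean is
not zero. A parallel theory exists for random subsets of the integers; see
Bourgain \cite{Bo}, LaVictoire \cite{LaV} and the recent paper \cite{BCK}.
For ergodic theorems on nonamenable groups we refer to the survey \cite{Ne}.
The closest result there is due to Furman and Shalom \cite{FS}, who obtained
rates of convergence and a central limit theorem in Kakutani's theorem for
actions with a spectral gap (see also \cite{CG}). In these works the action and
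the function are fixed before the path is drawn. To our knowledge, universal
goodness has not been established for a random walk on any nonamenable group,
even for bounded functions.

Here we answer the question positively for all groups with Kazhdan's property
(T), and we find the exact range of $p$ when the group is linear. Recall that
an ergodic action has a \emph{spectral gap} if there is $\kappa\in(0,1]$ such
that
\begin{equation}\label{gap}
\sum_{s\in G}\mu(s)\,\|f\circ s-f\|_2^2\ \ge\ \kappa\,\|f\|_2^2
\qquad\text{for all } f\in L^2(m) \text{ with } \int f\,dm=0 .
\end{equation}
If $G$ has property (T), then \eqref{gap} holds with the same $\kappa$ for all
ergodic actions. Lattices in $\SL_d(\RR)$, $d\ge3$, have this property
(see \cite{BHV}).

\begin{thm}\label{T:good}
Assume that $\sum_s\mu(s)(\log\mu(s))^2<\infty$. There is an event $\Omega_0$
of probability one such that the following holds for every $\omega\in\Omega_0$.

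(i) For every ergodic action with a spectral gap and every $f\in L^2(m)$, we
have $A_Nf\to\int f\,dm$, $m$-a.e., and
\begin{equation}\label{weak}
m\Big(\sup_{N\ge1}|A_Nf|>t\Big)\le \frac{C\,\|f\|_2^2}{t^2},\qquad t>0,
\end{equation}
where $C$ depends only on $\mu$, $\omega$ and $\kappa$.

(ii) If $G$ has property (T), the path is universally $L^2$-good. In every
action, the limit of $A_Nf$ is the conditional expectation of $f$ given the
invariant sets, and \eqref{weak} holds with $C$ depending only on $\mu$ and
$\omega$.
\end{thm}

The exponent $2$ is the right one. We call a group \emph{linear} if it embeds
in $\mathrm{GL}_d(K)$ for some $d$ and some field $K$. Moments of $\mu$ refer
to a word length.

\begin{thm}\label{T:sharp}
Let $G$ be a finitely generated linear group which is not virtually solvable.
Assume that $\mu$ has a finite exponential moment and that its support
generates $G$ as a semigroup. Then for $\PP$-a.e.\ $\omega$ and every
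$\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(t)=o(t^2)$ as $t\to\infty$, there are
an ergodic action and a measurable $f:X\to[0,\infty)$ such that
\[
\int\Phi(f)\,dm<\infty\qquad\text{and}\qquad
\limsup_{N\to\infty}A_Nf=\infty\quad m\text{-a.e.}
\]
In particular, the path is not universally $L^p$-good for any $p<2$.
\end{thm}

The spectral gap cannot be removed from Theorem \ref{T:good} either. The next
statement is a simple extension of the mean zero case of \cite{LPRW}.

\begin{thm}\label{T:bad}
Assume that $\mu$ is symmetric and finitely supported, and that some subgroup
of finite index in $G$ has a homomorphism onto $\ZZ$. Then for
$\PP$-a.e.\ $\omega$ and every $\varepsilon>0$, there are an action and a set
$B$ with $m(B)\le\varepsilon$ and $\limsup_N A_N1_B=1$, $m$-a.e. In
particular, the path is not universally $L^\infty$-good.
\end{thm}

An infinite Kazhdan group is finitely generated and not virtually solvable,
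while a lattice in $\SL_2(\RR)$ is virtually a free group or a surface group.
The three theorems therefore give:

\begin{cor}
Let $\mu$ be symmetric and finitely supported, and let $1\le p\le\infty$.
If $G$ is an infinite linear group with property (T), then almost every path is
universally $L^p$-good for $p\ge2$ and for no smaller $p$. If $G$ is a lattice
in $\SL_d(\RR)$, $d\ge 2$, then almost every path is universally $L^p$-good
when $d\ge3$ and $p\ge2$, and almost no path is in the other cases.
\end{cor}

Sequences of integers with a critical exponent strictly between $1$ and
$\infty$ were constructed by Bellow \cite{Be} by perturbation. Here a critical
exponent appears for a typical path. We do not decide the case $p\ge2$ for
groups which neither have property (T) nor virtually map onto $\ZZ$, nor the
case $p<2$ for general nonlinear Kazhdan groups.

The proof of Theorem \ref{T:good} rests on the following observation. The
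first $N$ steps contain the words of length $L\approx c\log N$ with roughly
their expected frequencies. Since $m$ is invariant, a deviation bound at time
$L$, averaged over the path, becomes a bound at time $N$ for the frozen path.
Summing over geometric values of $N$ means summing over all $L$. This produces
the series of Hsu and Robbins \cite{HR}, whose convergence for independent
variables is equivalent to a second moment (Erd\H{o}s \cite{Er}). A related use
of words containing all short blocks appears, for finite expanders, in the
universal traversal sequences of Hoory and Wigderson \cite{HW}. For Theorem
\ref{T:sharp} we build a subgroup out of overlapping pieces of the path, of
length of order $\log N$, and control it by ping-pong, as Aoun \cite{Ao} did
for independent walks. Theorem \ref{T:bad} comes from Strassen's functional law
of the iterated logarithm \cite{St}, in the manner of \cite{LPRW}.

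\section{Proofs}

We begin with the event $\Omega_0$. Let $h_\mu:=-\sum_s\mu(s)\log\mu(s)$ and fix
an integer $b>e^{h_\mu+1}$. For $L\ge1$ and $i\ge0$, let
$W_{L,i}:=(s_{iL+1},\dots,s_{iL+L})\in G^L$. Write $\mu_L:=\mu^{\otimes L}$ and
\[
\nu_L(w):=b^{-L}\,\#\{0\le i<b^L:\ W_{L,i}=w\},\qquad
\Delta_L:=\sum_{w\in G^L}\big(\nu_L(w)-2\mu_L(w)\big)_+ .
\]

\begin{lem}\label{L:words}
Under the assumption of Theorem \ref{T:good}, the event
$\Omega_0:=\{\sum_L\Delta_L<\infty\}$ has probability one.
\end{lem}

\noindent{\bf Proof:}
Let $w$ satisfy $p:=\mu_L(w)>0$. The variable $\nu_L(w)$ has mean $p$ and
variance at most $pb^{-L}$. Since $(\nu_L(w)-2p)_+$ is bounded both by
$\nu_L(w)$ and by $(\nu_L(w)-p)^2/p$, its expectation is at most
$\min(p,b^{-L})$. At most $e^{(h_\mu+1)L}$ words satisfy
$\mu_L(w)\ge e^{-(h_\mu+1)L}$. Hence
\[
\EE\Delta_L\le e^{(h_\mu+1)L}b^{-L}
+\PP\Big(-\sum_{n=1}^L\log\mu(s_n)>(h_\mu+1)L\Big).
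\]
The first term is summable by the choice of $b$. The second is summable by the
Hsu--Robbins theorem \cite{HR}: if $\Sigma_L$ is a sum of $L$ centered i.i.d.\
variables with finite variance, then $\sum_L\PP(|\Sigma_L|>L)<\infty$. $\Box$

\medskip

Consider now an ergodic action satisfying \eqref{gap}. Under $\PP\otimes m$,
whose expectation we denote by $\bE$, the sequence $Y_n:=g_nx$ is a stationary
Markov chain with transition operator $Pf(x):=\sum_s\mu(s)f(sx)$. Put
$S_Lf:=\sum_{n=1}^Lf(Y_n)$. We need a Hsu--Robbins estimate for this chain.
Results of this kind are known for $\rho$-mixing sequences (see Shao
\cite{Sh}). Our chain may be periodic, so we give a proof, using the martingale
decomposition of Gordin and Lif\v{s}ic \cite{GL}.

\begin{lem}\label{L:HR}
There is a constant $C$, depending only on $\kappa$, such that for all $t>0$
and all $f\in L^2(m)$ with mean zero,
\[
\sum_{L\ge1}\frac1{tL}\,\bE\big(|S_Lf|-tL\big)_+
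\le C\Big(\frac{\|f\|_2^2}{t^2}+\frac{\|f\|_2^4}{t^4}\Big).
\]
\end{lem}

\noindent{\bf Proof:}
In this proof $C$ depends only on $\kappa$ and may change from line to line.
Let $Q:=(I+P)/2$ and $\vartheta:=(1-\kappa/4)^{1/2}$. If $u\in L^2$ has mean
zero, convexity and the parallelogram identity give
\[
\|Qu\|_2^2\le\sum_s\mu(s)\Big\|\frac{u+u\circ s}2\Big\|_2^2
=\|u\|_2^2-\frac14\sum_s\mu(s)\|u-u\circ s\|_2^2\le\vartheta^2\|u\|_2^2 .
\]
So the operator $u\mapsto Q^nu-\int u\,dm$ has norm at most $\vartheta^n$ on
$L^2$ and at most $2$ on $L^\infty$. By interpolation, its norm on $L^4$ is at
most $\sqrt2\,\vartheta^{n/2}$. Thus, for $r\in\{2,4\}$ and $u\in L^r$ with
mean zero, the function $\psi:=\frac12\sum_{n\ge0}Q^nu$ satisfies
$\psi-P\psi=u$ and $\|\psi\|_r\le C\|u\|_r$. The variables
$D_n:=\psi(Y_n)-P\psi(Y_{n-1})$ are martingale differences, and
\begin{equation}\label{mart}
S_Lu=\sum_{n=1}^LD_n+P\psi(Y_0)-P\psi(Y_L).
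\end{equation}
Taking $u=v-\int v\,dm$ and using the orthogonality of the $D_n$, we get
\begin{equation}\label{second}
\bE(S_Lv)^2\le 2L^2\Big(\int v\,dm\Big)^2+CL\|v\|_2^2,\qquad v\in L^2(m).
\end{equation}
Now let $u\in L^4$ have mean zero. Burkholder's inequality bounds
$\bE(\sum_{n\le L}D_n)^4$ by a constant times $\bE(\sum_{n\le L}D_n^2)^2$, and
$D_n^2\le2\psi^2(Y_n)+2(P\psi)^2(Y_{n-1})$. We apply \eqref{second} to
$v=\psi^2$ and to $v=(P\psi)^2$. With \eqref{mart}, this yields
\begin{equation}\label{fourth}
\bE(S_Lu)^4\le C\big(L^2\|u\|_2^4+L\|u\|_4^4\big).
\end{equation}

By homogeneity we may take $t=1$. Let $u_L$ be $f1_{\{|f|\le L\}}$ minus its
mean. Then $\|u_L\|_2\le\|f\|_2$,
$\|u_L\|_4^4\le16\int_{|f|\le L}f^4dm$ and
$\|f-u_L\|_1\le2\int_{|f|>L}|f|\,dm$. Since $(y-L)_+\le y^4/L^3$ for $y\ge0$,
\eqref{fourth} gives
\begin{align*}
\frac1L\bE\big(|S_Lf|-L\big)_+
&\le\|f-u_L\|_1+L^{-4}\,\bE(S_Lu_L)^4\\
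&\le2\int_{|f|>L}|f|\,dm+\frac{C\|f\|_2^4}{L^2}
+\frac C{L^3}\int_{|f|\le L}f^4\,dm .
\end{align*}
We sum over $L$, using $\sum_{1\le L<y}y\le y^2$ and
$\sum_{L\ge\max(y,1)}y^4L^{-3}\le2y^2$. $\Box$

\medskip

The two negative results will be obtained from actions on coset spaces, through
the following lemma.

\begin{lem}\label{L:transfer}
Fix $\omega$, a subgroup $H$ of $G$, two finite nonempty sets
$\cE,\cF\subset G/H$, and numbers $a>0$, $N_*\ge1$. Suppose that for each
$z\in\cE$ there is $N\ge N_*$ with $\#\{1\le n\le N:g_nz\in\cF\}\ge aN$. Then
there are an action and a set $B$ such that
\[
m(B)\le\frac{|\cF|}{|\cE|}\qquad\text{and}\qquad
m\Big(\sup_{N\ge N_*}A_N1_B\ge a\Big)\ge\frac12 .
\]
\end{lem}

\noindent{\bf Proof:}
Take $X=\{0,1\}^{G/H}$, with independent coordinates equal to $1$ with
probability $1/|\cE|$, and let $(gx)(z):=x(g^{-1}z)$. Let $B$ be the set of $x$
which take the value $1$ somewhere on $\cF$. With probability at least
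$1-e^{-1}$, we have $x(z)=1$ for some $z\in\cE$. In that case $g_nx\in B$
whenever $g_nz\in\cF$. $\Box$

\medskip

In the next two lemmas we work under the assumptions of Theorem \ref{T:sharp}.
By a theorem of Margulis and Soifer (\cite[Theorem 2]{MS}, in the form recalled
in \cite[Section 2.2]{Ao}), $G$ has a linear representation on a space $V$ of
finite dimension at least $2$ over a local field, with two properties. It is
\emph{strongly irreducible}: no finite union of proper nonzero subspaces is
invariant. It is \emph{proximal}: some element has a unique eigenvalue of
maximal modulus, counted with multiplicity. The dual representation
$g\varphi:=\varphi\circ g^{-1}$ on $V^*$ has the same two properties.

Equip $V$ with a Euclidean or Hermitian norm, or with a maximum norm if the
field is not archimedean, and give $V^*$ and the exterior squares the
associated norms. For $x=[v]$ and $x'=[v']$ in the projective space
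$\mathrm{P}(V)$, $\theta=[\varphi]\in\mathrm{P}(V^*)$ and $g\in G$, put
\[
d(x,x'):=\frac{\|v\wedge v'\|}{\|v\|\,\|v'\|},\qquad
\delta(x,\theta):=\frac{|\varphi(v)|}{\|\varphi\|\,\|v\|},\qquad
\gamma(g,x):=\frac{\|\wedge^2g\|\,\|v\|^2}{\|gv\|^2}.
\]
Define $d(\theta,\theta')$ and $\gamma(g,\theta)$ in the same way in the dual
representation. Then $d$ is a metric, and $\delta(x,\theta)$ is the distance
from $x$ to the hyperplane $\ker\varphi$. By duality, $\delta$ is $1$-Lipschitz
in each variable. We shall use three elementary inequalities, and their duals:
\begin{align}
d(gx,gx')^2&\le\gamma(g,x)\,\gamma(g,x'),\label{e1}\\
\gamma(g,x)\,\delta(x,\theta)^2&\le\gamma(g^{-1},g\theta),\label{e2}\\
\delta(x,g^{-1}\theta)&\le\|g\|\,\|g^{-1}\|\,\delta(gx,\theta).\label{e3}
\end{align}
The first follows from $\|gv\wedge gv'\|\le\|\wedge^2g\|\,\|v\|\,\|v'\|$. The
second follows from $|\varphi(v)|\le\|g\varphi\|\,\|gv\|$ and the fact that
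$g^{-1}$ acts on $V^*$ as the transpose of $g$. The third follows from
$\|gv\|\le\|g\|\,\|v\|$ and $\|\varphi\|\le\|g^{-1}\|\,\|\varphi\circ g\|$.

\begin{lem}\label{L:matrix}
Let $R_n$ be a product of $n$ independent elements, all distributed as $s_1$ or
all distributed as $s_1^{-1}$. There are $c_1,c_2>0$ such that for all
$x\in\mathrm{P}(V)$, $\theta\in\mathrm{P}(V^*)$ and all integers $n,\ell\ge1$,
\begin{align}
\PP\big(\delta(R_nx,\theta)\le e^{-\ell}\big)
+\PP\big(\delta(x,R_n\theta)\le e^{-\ell}\big)
&\le c_2e^{-c_1\ell}\qquad\text{if }\ell\le n,\label{m1}\\
\PP\big(\gamma(R_n,x)> e^{-c_1n}\big)
+\PP\big(\gamma(R_n,\theta)> e^{-c_1n}\big)
&\le c_2e^{-c_1n},\label{m2}\\
\PP\big(\|R_n\|\,\|R_n^{-1}\|> e^{c_2\ell}\big)
&\le c_2e^{-c_1\ell}\qquad\text{if }n\le\ell.\label{m3}
\end{align}
\end{lem}

\noindent{\bf Proof:}
These are classical estimates of Guivarc'h, Le Page and Raugi; over local
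fields they can be found in Benoist and Quint \cite{BQ}. They require a law
with an exponential moment whose support generates a strongly irreducible and
proximal semigroup. This holds for both laws, on $V$ and on $V^*$, so it is
enough to consider the terms in which $R_n$ acts on $V$.

For $n=\ell$, \eqref{m1} is contained in \cite[Proposition 14.3]{BQ}. For
$n>\ell$, condition on the $n-\ell$ factors which are applied first.

The first two Lyapunov exponents satisfy $\lambda_1>\lambda_2$. Let
$\epsilon:=(\lambda_1-\lambda_2)/4$. By the large deviation estimates of
\cite[Chapters 13 and 14]{BQ}, we have
$\|R_nv\|\ge e^{(\lambda_1-\epsilon)n}\|v\|$ and
$\|\wedge^2R_n\|\le e^{(\lambda_1+\lambda_2+\epsilon)n}$ outside an event of
exponentially small probability, uniformly in $v\ne0$. These two bounds imply
$\gamma(R_n,[v])\le e^{-\epsilon n}$, which gives \eqref{m2}.

Finally, \eqref{m3} follows from submultiplicativity, the exponential moment
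and Markov's inequality. $\Box$

\medskip

The following lemma is the main step towards Theorem \ref{T:sharp}. It produces
about $k^2$ points, each of which is sent to one fixed point with frequency
about $1/k$.

\begin{lem}\label{L:subgroup}
For $\PP$-a.e.\ $\omega$ there are $a>0$ and infinitely many integers $k$ with
the following property. There are a subgroup $H$ of $G$ and a finite set
$\cE\subset G/H$, with $|\cE|\ge k^2/2$, such that for each $z\in\cE$ and some
$N=N(z)\ge2^k$,
\[
\#\{1\le n\le N:\ g_nz=H\}\ge\frac{aN}{k}.
\]
\end{lem}

\noindent{\bf Proof:}
Fix $\varepsilon>0$, and an integer $q\ge1$ with
$16c_2\sum_{r\ge1}e^{-c_1qr}\le\varepsilon/2$. We choose successively integers
$\ell_1\le\ell_2\le M$, each equal to $k$ times a constant independent of $k$,
with $M$ a multiple of $qk$, such that
\begin{equation}\label{param}
e^{-c_1\ell_1}\le2^{-5k},\qquad 3e^{-c_1\ell_2}\le e^{-\ell_1},\qquad
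e^{-c_1M}\le\frac{\eta^3}{16},\quad\text{where }
\eta:=\tfrac13e^{-\ell_1-2c_2\ell_2}.
\end{equation}
We take $k$ so large that $M\le2^k$. We shall prove that for all large $k$ the
property holds, with the constant $a:=k/(8M)$, on an event of probability at
least $1-5\varepsilon$. By Fatou's lemma, it then holds for infinitely many $k$
with probability at least $1-5\varepsilon$. As $\varepsilon$ is arbitrary, this
proves the lemma.

Let $T:=2^{2k+1}$ and $J:=q\ZZ\cap(2^k,2^{2k}]$. Fix $x_0\in\mathrm{P}(V)$ and
$\theta_0\in\mathrm{P}(V^*)$ with $\delta(x_0,\theta_0)=0$. For $1\le i\le T$,
define
\[
x_i^+:=g_ig_T^{-1}x_0,\qquad\theta_i^+:=g_ig_T^{-1}\theta_0,\qquad
x_i^-:=g_ix_0,\qquad\theta_i^-:=g_i\theta_0 .
\]
The first two objects depend only on $s_{i+1},\dots,s_T$, and the last two only
on $s_1,\dots,s_i$. For $i<j$ we have
$g_ig_j^{-1}=s_{i+1}^{-1}\cdots s_j^{-1}$. For all $i,j$ and each sign
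$\alpha$,
\begin{equation}\label{equiv}
g_ig_j^{-1}x_j^\alpha=x_i^\alpha,\qquad
g_ig_j^{-1}\theta_j^\alpha=\theta_i^\alpha,\qquad
\delta(x_i^\alpha,\theta_i^\alpha)=0 .
\end{equation}

\smallskip
\emph{Step 1: transversality.} We claim that for $i,j\in J$ and signs
$\alpha,\beta$ with $(i,\alpha)\ne(j,\beta)$,
\begin{equation}\label{trans}
\PP\big(\delta(x_i^\alpha,\theta_j^\beta)<\eta\big)
\le5c_2\,2^{-5k}+c_2e^{-c_1|i-j|}1_{\{i\ne j\}} .
\end{equation}

Suppose first that $\alpha=\beta$, so that $i\ne j$. If $\alpha=+$ and $i<j$,
or if $\alpha=-$ and $i>j$, then $g_ig_j^{-1}$ is independent of the pair
$(x_j^\alpha,\theta_j^\alpha)$. We condition on this pair, write
$x_i^\alpha=g_ig_j^{-1}x_j^\alpha$, and apply \eqref{m1} with
$\ell=\min(|i-j|,\ell_1)$. In the two remaining cases $g_jg_i^{-1}$ is
independent of $(x_i^\alpha,\theta_i^\alpha)$, and we apply \eqref{m1} in the
same way to $\theta_j^\alpha=g_jg_i^{-1}\theta_i^\alpha$.

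For opposite signs it suffices to treat $\delta(x_i^+,\theta_j^-)$, because
$\delta(x_j^-,\theta_i^+)$ is obtained by exchanging $V$ and $V^*$. There are
three cases.

If $j\le i$, then $x_i^+$ and $\theta_j^-$ are independent, and \eqref{m1}
applies with $\ell=\ell_1\le T-i$.

If $i<j\le i+2\ell_2$, put $w:=g_ig_j^{-1}$. The point $x_j^+$ is independent
of $w^{-1}\theta_j^-$. By \eqref{m1} and \eqref{m3}, outside an event of
probability at most $2c_2e^{-c_1\ell_1}$ we have
$\delta(x_j^+,w^{-1}\theta_j^-)>e^{-\ell_1}$ and
$\|w\|\,\|w^{-1}\|\le e^{2c_2\ell_2}$. Then \eqref{e3} gives
$\delta(x_i^+,\theta_j^-)\ge\eta$.

If $j>i+2\ell_2$, put $u:=g_ig_{i+\ell_2}^{-1}$ and
$w:=g_jg_{j-\ell_2}^{-1}$. Then $x_i^+=ux_{i+\ell_2}^+$ with $u$ independent of
$x_{i+\ell_2}^+$, and $\theta_j^-=w\theta_{j-\ell_2}^-$ with $w$ independent of
$\theta_{j-\ell_2}^-$. By \eqref{m2} and \eqref{e1}, outside an event of
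probability at most $4c_2e^{-c_1\ell_2}$,
\[
d(x_i^+,ux_0)\le e^{-c_1\ell_2}\qquad\text{and}\qquad
d(\theta_j^-,w\theta_0)\le e^{-c_1\ell_2}.
\]
Moreover $u$ and $w$ are independent. So by \eqref{m1},
$\delta(ux_0,w\theta_0)>e^{-\ell_1}$ outside an event of probability at most
$c_2e^{-c_1\ell_1}$. These three bounds and \eqref{param} give
$\delta(x_i^+,\theta_j^-)\ge e^{-\ell_1}/3\ge\eta$. This proves \eqref{trans}.

Call $i\in J$ \emph{regular} if $\delta(x_i^\alpha,\theta_j^\beta)\ge\eta$ and
$\delta(x_j^\beta,\theta_i^\alpha)\ge\eta$ for all $j\in J$ and all signs with
$(j,\beta)\ne(i,\alpha)$. There are at most eight conditions for each $j$, and
$|J|\le2^{2k}$. By \eqref{trans} and the choice of $q$, for large $k$ and every
$i\in J$,
\begin{equation}\label{regular}
\PP(i\text{ is not regular})\le40c_2\,2^{-3k}+\varepsilon/2\le\varepsilon .
\end{equation}

\smallskip
\emph{Step 2: contraction.} Let $\mathcal{C}$ be the event that for all
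$i,j\in J$ with $j-i\ge M$,
\[
\gamma(g_jg_i^{-1},\theta_i^-)\le e^{-c_1M}\qquad\text{and}\qquad
\gamma(g_ig_j^{-1},\theta_j^+)\le e^{-c_1M}.
\]
In each expression the two arguments are independent. Hence \eqref{m2} gives
$\PP(\mathcal{C}^c)\le2c_22^{4k}e^{-c_1M}\le2c_22^{-k}$, which is at most
$\varepsilon$ for large $k$.

For regular $i$ and a sign $\alpha$, let $U_i^\alpha$ be the closed ball of
radius $\eta/4$ around $x_i^\alpha$. From now on, ``ball'' means one of these
sets. The function $\delta(\cdot,\theta_i^\alpha)$ is at most $\eta/4$ on
$U_i^\alpha$, and at least $3\eta/4$ on every other ball. In particular the
balls are pairwise disjoint. We claim that on $\mathcal{C}$, if $i$ and $j$ are
regular, $j-i\ge M$ and $h:=g_ig_j^{-1}$, then
\begin{equation}\label{pingpong}
\begin{aligned}
&h\text{ maps every ball other than }U_j^-\text{ into }U_i^+,\\
&h^{-1}\text{ maps every ball other than }U_i^+\text{ into }U_j^- .
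\end{aligned}
\end{equation}
Indeed, let $x$ lie in a ball other than $U_j^-$. By \eqref{e2} with
$\theta=\theta_j^-$,
\[
\gamma(h,x)\le4\eta^{-2}\,\gamma(h^{-1},\theta_i^-)
\le4\eta^{-2}e^{-c_1M}\le\eta/4 .
\]
This applies in particular to $x_j^+$, whose image under $h$ is $x_i^+$. So
\eqref{e1} gives $d(hx,x_i^+)\le\eta/4$. The second line of \eqref{pingpong} is
proved in the same way, with $h^{-1}$, $\theta_i^+$ and $x_i^-$ in place of
$h$, $\theta_j^-$ and $x_j^+$.

\smallskip
\emph{Step 3: the subgroup.} Partition $J$ into the $kM/q\ge k^2$ sets
\[
J_{t,r}:=\{i\in(2^t,2^{t+1}]:\ i\equiv r\bmod M\},\qquad
k\le t<2k,\quad r\in\{0,q,\dots,M-q\}.
\]
The set $J_{t,r}$ has at least $2^{t-1}/M$ elements. If at least half of them
are regular, we call the set of its regular elements a \emph{class}. By
\eqref{regular} and Markov's inequality, a given $J_{t,r}$ fails to provide a
class with probability at most $2\varepsilon$. By Markov's inequality again,
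more than half of the $J_{t,r}$ fail with probability at most $4\varepsilon$.
So with probability at least $1-5\varepsilon$, the event $\mathcal{C}$ occurs
and there are at least $k^2/2$ classes. We work on this event.

Let $H$ be generated by the elements $g_ig_j^{-1}$, where $i<j$ are consecutive
elements of the same class. Note that $j-i\ge M$ for such a pair. The coset
$z=g_i^{-1}H$ is the same for all $i$ in a given class, and $g_nz=H$ for all
$n$ in this class. If the class lies in $J_{t,r}$ and $N:=2^{t+1}$, this
provides at least $2^{t-2}/M=aN/k$ values of $n\le N$. We let $\cE$ be the set
of these cosets. It remains to show that different classes give different
cosets.

Regard the generators $h=g_ig_j^{-1}$ and their inverses as formal letters.
Call $U_i^+$ the \emph{target} of the letter $h$, and $U_j^-$ the target of
$h^{-1}$. An index has at most one successor and one predecessor in its class,
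so distinct letters have distinct targets. By \eqref{pingpong}, a letter maps
every ball, except possibly the target of its inverse, into its own target.

Now let $i$ and $j$ be the largest elements of two different classes. Neither
$U_i^+$ nor $U_j^+$ is a target. By induction on the length, a nonempty reduced
word maps $x_j^+$ into the target of its leftmost letter. The empty word leaves
$x_j^+$ in $U_j^+$. Thus no element of $H$ maps $x_j^+$ into $U_i^+$. Since
$g_ig_j^{-1}x_j^+=x_i^+$, we conclude that $g_ig_j^{-1}\notin H$, that is,
$g_i^{-1}H\ne g_j^{-1}H$. $\Box$

\medskip

We can now prove the three theorems.

\medskip

\noindent{\bf Proof of Theorem \ref{T:good}.}
Fix $\omega$ in the event $\Omega_0$ of Lemma \ref{L:words}. Consider an
ergodic action satisfying \eqref{gap}, a function $f\in L^2(m)$ with mean zero,
and $t>0$. For $w=(w_1,\dots,w_L)\in G^L$, put
\[
Z_w(x):=\Big(\Big|\sum_{r=1}^Lf(w_r\cdots w_1x)\Big|-tL\Big)_+ .
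\]
By the invariance of $m$ and the definition of $S_L$,
\begin{equation}\label{Zw}
\int Z_w\,dm\le L\int(|f|-t)_+\,dm\le\frac{L\|f\|_2^2}{t},\qquad
\sum_{w}\mu_L(w)\int Z_w\,dm=\bE\big(|S_Lf|-tL\big)_+ .
\end{equation}
In the last expression the path is integrated out, with the action and $f$
held fixed.

Let $N_L:=Lb^L$, and let $N_{L-1}<N\le N_L$, so that $N\ge N_L/(2b)$. Cut
$\{1,\dots,N\}$ into at most $b^L$ blocks of length $L$ and a remainder of
length less than $L$. This gives
\begin{equation}\label{blocks}
N|A_Nf(x)|\le tN+\sum_{0\le i<b^L}Z_{W_{L,i}}(g_{iL}x)
+L\max_{1\le n\le N_L}|f(g_nx)| .
\end{equation}
Each $g_{iL}$ preserves $m$, so the sum in \eqref{blocks} has integral
$b^L\sum_w\nu_L(w)\int Z_w\,dm$. Since $\nu_L\le2\mu_L+(\nu_L-2\mu_L)_+$, it
follows from \eqref{Zw} that this integral is at most
\[
b^L\Big(2\,\bE\big(|S_Lf|-tL\big)_++\Delta_L\,\frac{L\|f\|_2^2}t\Big).
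\]
If $|A_Nf(x)|>3t$, one of the last two terms in \eqref{blocks} exceeds
$tN_L/(2b)$. We use Markov's inequality for the sum, and a union bound with
Chebyshev's inequality for the maximum. We obtain
\[
m\Big(\max_{N_{L-1}<N\le N_L}|A_Nf|>3t\Big)
\le\frac{4b}{tL}\,\bE\big(|S_Lf|-tL\big)_+
+\big(2b\Delta_L+4b^2Lb^{-L}\big)\frac{\|f\|_2^2}{t^2}.
\]
The right side is summable in $L$, by Lemma \ref{L:HR} and the definition of
$\Omega_0$. By the Borel--Cantelli lemma, $\limsup_N|A_Nf|\le3t$, $m$-a.e.
Since $t$ is arbitrary, $A_Nf\to0$, $m$-a.e. Moreover, when $t\ge\|f\|_2$, the
sum over $L$ is at most $C\|f\|_2^2/t^2$, with $C=C(\mu,\omega,\kappa)$.

For general $f\in L^2(m)$, we apply this to $f-\int f\,dm$. This gives the
convergence, and it gives \eqref{weak} for $t\ge4\|f\|_2$. For smaller $t$,
\eqref{weak} is trivial once $C\ge16$. This proves (i).

For (ii), decompose $m$ into ergodic components. They all satisfy \eqref{gap}
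with the same $\kappa$, and $f$ is square integrable for almost every one of
them. Since $\Omega_0$ does not depend on the action, (i) applies to each such
component, and it remains to integrate over the components. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{T:sharp}.}
Fix $\omega$ and $a$ as in Lemma \ref{L:subgroup}. Among the integers provided
by that lemma, choose $k_1<k_2<\cdots$ such that $\Phi(ik_i)\le k_i^2/i^2$.
This is possible because $\Phi(t)=o(t^2)$. Lemma \ref{L:transfer}, with
$\cF=\{H\}$, gives actions on spaces $(X_i,m_i)$ and sets $B_i$ such that
\begin{equation}\label{Bi}
m_i(B_i)\le\frac2{k_i^2},\qquad
m_i\Big(\sup_{N\ge2^{k_i}}A_N1_{B_i}\ge\frac a{k_i}\Big)\ge\frac12 .
\end{equation}
Let $G$ act diagonally on $(X,m):=\prod_i(X_i,m_i)$, and regard each $B_i$ as a
subset of $X$. Almost every point belongs to finitely many $B_i$. Put
$f:=\sup_i\,ik_i1_{B_i}$ at these points, and $f:=0$ elsewhere. Then
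\[
\int\Phi(f)\,dm\le\Phi(0)+\sum_i\Phi(ik_i)\,m_i(B_i)
\le\Phi(0)+\sum_i\frac2{i^2}<\infty .
\]
The events in the second part of \eqref{Bi} are independent under $m$, so
infinitely many of them occur $m$-a.e. On the $i$-th one,
$\sup_{N\ge2^{k_i}}A_Nf\ge ai$, $m$-a.e. Hence $\limsup_NA_Nf=\infty$,
$m$-a.e. Both conclusions hold for almost every ergodic component of $m$, and
we take one such component. The last assertion follows by choosing
$\Phi(t)=t^p$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{T:bad}.}
Let $G_0$ have finite index $D$ in $G$, and let $\chi:G_0\to\ZZ$ be a
surjective homomorphism. Put $H:=\ker\chi$, choose $y\in G_0$ with $\chi(y)=1$,
and let $r_1=\mathrm{id},r_2,\dots,r_D$ represent the cosets in $G/G_0$. Every
element of $G/H$ can be written uniquely as $r_uy^lH$ with $1\le u\le D$ and
$l\in\ZZ$. Define $u_n$ and $\sigma_n$ by $g_nH=r_{u_n}y^{\sigma_n}H$. Since
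$y$ normalizes $H$,
\begin{equation}\label{shift}
g_ny^lH=r_{u_n}y^{\sigma_n+l}H,\qquad l\in\ZZ .
\end{equation}
The increment $\sigma_{n+1}-\sigma_n$ is a function of $(s_{n+1},u_n)$, hence
is bounded.

Let $0=\tau_0<\tau_1<\cdots$ be the times at which $g_n\in G_0$. They are the
return times of a finite irreducible Markov chain. So almost surely
$\tau_i/i\to\EE\tau_1$ and $\max_{i\le n}(\tau_{i+1}-\tau_i)=O(\log n)$. The
sequence $(g_{\tau_i})$ is a random walk whose steps generate $G_0$, and
reversing an excursion shows that their law is symmetric. Therefore
$\sigma_{\tau_i}=\chi(g_{\tau_i})$ is a centered random walk on $\ZZ$, with step
variance $v\in(0,\infty)$. Put $a_n:=(2vn\log\log n)^{1/2}$. By Strassen's
theorem \cite{St}, almost surely every absolutely continuous $\phi$ on $[0,1]$
with $\phi(0)=0$ and $\int_0^1\phi'(t)^2dt\le1$ is a limit point, in the
uniform norm, of the functions $t\mapsto\sigma_{\tau_{\lfloor nt\rfloor}}/a_n$.
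Fix $\omega$ with all these properties.

Let $K\ge3$ be an integer. The intervals $I_j:=[K^{2(j-K)-1},K^{2(j-K)}]$,
$1\le j\le K$, are disjoint subsets of $(0,1]$. For $\zeta>0$ small enough,
there is a function $\phi$ as above which equals $j\zeta$ on $I_j$ for each
$j$. So there are arbitrarily large $n$ such that, with $w:=\zeta a_n$,
\[
|\sigma_{\tau_i}-jw|\le w/10\qquad\text{whenever }i/n\in I_j,\ 1\le j\le K .
\]
Take such an $n$, and let $N^{(j)}:=\tau_{\lfloor nK^{2(j-K)}\rfloor}$. If $n$
is large enough, the properties of $(\tau_i)$ show that $N^{(j)}\ge K$ and that
$|\sigma_r-jw|\le w/5$ for at least $(1-2/K)N^{(j)}$ values of
$r\in\{1,\dots,N^{(j)}\}$. Set
\begin{align*}
\cE&:=\{y^lH:\ |l+jw|\le w/5\text{ for some }1\le j\le K\},\\
\cF&:=\{r_uy^lH:\ 1\le u\le D,\ |l|\le2w/5\}.
\end{align*}
For large $n$ we have $|\cE|\ge Kw/3$ and $|\cF|\le Dw$. By \eqref{shift} and
Lemma \ref{L:transfer}, there are an action and a set $B_K$ with
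\[
m(B_K)\le\frac{3D}K,\qquad
m\Big(\sup_{N\ge K}A_N1_{B_K}\ge1-\frac2K\Big)\ge\frac12 .
\]
Choose $K_1<K_2<\cdots$ with $\sum_i3D/K_i\le\varepsilon$. Take the product of
the corresponding actions, and let $B:=\bigcup_iB_{K_i}$. Then
$m(B)\le\varepsilon$, and independence gives $\limsup_NA_N1_B=1$, $m$-a.e., as
in the previous proof. Since $\int\liminf_NA_N1_B\,dm\le\varepsilon$ by Fatou's
lemma, the averages do not converge $m$-a.e.\ when $\varepsilon<1$. $\Box$

\end{document}
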